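\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Approximation by rational points on certain elliptic surfaces]
{Real and $p$-adic approximation by rational points on certain elliptic
surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14G05; Secondary 11G05, 14G12, 14J27}
\keywords{Elliptic surfaces, del Pezzo surfaces of degree one, weak
approximation, Hilbert property}

\begin{abstract}
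Let $\E^g:y^2=x^3+g(t)$, where $g\in\Q[t]$ is monic of degree six and is
not a sixth power. We prove that $\E^g$ acquires a non-torsion section
after a rational base change, and that one value of the base change can be
prescribed approximately at any finite set of places. Hence the fibres of
positive rank are dense in $\R\times\prod_p\Q_p$. For squarefree $g$ we
approximate points of the surface itself: for every $k$ and almost all
sets of $k$ primes, any real point and any $p$-adic integral points at
these primes can be approximated simultaneously by a rational point. In
particular $\E^g$ has the Hilbert property. If $g$ takes a non-zero square
value, the integrality condition can be dropped. All results are
unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $g\in\Q[t]$ of degree six, let
$\E^g\subset\PP^2\times\mathbb{A}^1$ be the elliptic surface
\[
\E^g:\ y^2z=x^3+g(t)z^3,
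\]
and let $E^t$ be its fibre over $t$. If $g$ is squarefree, $\E^g$ is
birational to a del Pezzo surface of degree one. By a rational base change
we mean a substitution $t=\chi(u)$ with $\chi\in\Q(u)\setminus\Q$. A
non-torsion section of $\E^{g\circ\chi}$, defined over $\Q$, gives
infinitely many fibres of positive rank, and so makes $\E^g(\Q)$ Zariski
dense. We are interested in the finer question of where these fibres and
points lie in the real and $p$-adic topologies.

Ulas \cite[Theorem 3.1, Corollary 4.4]{Ula} found such a base change when
$g$ is monic and, after removal of the term $t^5$, is not even or equals
$t^6+e$ with $e\ne0$. For the other even monic sextics he conjectured that
some fibre has positive rank, and asked when a base change exists
\cite[Conjecture 3.6, Question 3.7]{Ula}. Jabara \cite{Jab} extended these
results, with proofs that are valid in sufficiently general cases (see
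\cite[Remark 2.7]{SvL}). Salgado and van Luijk \cite{SvL} turned the
method into criteria for Zariski density on del Pezzo surfaces of degree
one. Less is known beyond Zariski density. V\'arilly-Alvarado \cite{VA}
proved a variant of weak weak approximation for many surfaces $\E^g$,
assuming finiteness of Tate--Shafarevich groups. Demeio, Streeter and
Winter \cite{DSW} proved the Hilbert property for a special family of del
Pezzo surfaces of degree one, extending the family of \cite{DW}, provided
that a suitable rational point exists.

In Section 2 we treat every monic sextic which is not a sixth power. We
show that a base change with a non-torsion section always exists, and that
$\chi(0)$ can be put in prescribed open sets at any finite set of places,
bad primes included (Theorem \ref{thmA}). This proves the conjecture of
Ulas and answers his question. It also proves Mazur's conjecture
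\cite[Conjecture 4]{Maz} for these families, together with its analogue
at all places simultaneously.

In Section 3 we assume that $g$ is squarefree. We prove that for almost
all sets $\Sigma$ of $k$ primes, the closure of $\E^g(\Q)$ contains
$\E^g(\R)\times\prod_{p\in\Sigma}\E^g(\Z_p)$ (Theorem \ref{thmB}). If $g$
takes a non-zero square value, $\Z_p$ can be replaced by $\Q_p$. We deduce
the Hilbert property.

In Section 4 we solve $x^2-y^3-g(z)=t$ in polynomials for every monic
sextic $g$, and state what remains open. In particular, we do not prove
weak weak approximation, and we do not treat arbitrary leading
coefficients.

Several tools come from earlier work. We use pencils of genus one curves
attached to torsion points of the fibre $y^2=x^3+1$ at infinity. Such
pencils were constructed by Bulthuis \cite{Bul}; see also \cite{DJ}.
Moving points along two genus one fibrations is the method of van Luijk
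\cite{vL} and Swinnerton-Dyer \cite{SD}, and the latter used it for real
and $2$-adic density. Our use of Weil's bound with inclusion--exclusion
is modelled on the work of Bourgain, Gamburd and Sarnak \cite{BGS} on the
Markoff surface.

\section{Rational curves on $\E^g:y^2=x^3+g(t)$}

Let $g\in\Q[t]$ be monic of degree six. After a translation of $t$ we have
\[
g(t)=t^6+at^4+bt^3+ct^2+dt+e=h(t)^2-r(t),
\]
where
\[
h=t^3+\frac a2t+\frac b2,\qquad
r=r_2t^2+r_1t+r_0=\Big(\frac{a^2}4-c\Big)t^2+\Big(\frac{ab}2-d\Big)t
+\frac{b^2}4-e.
\]
We use two standard facts about an elliptic curve over $\Q$ with $j=0$:
its rational torsion is killed by $6$, and its real locus is connected.

The main result of this section is the following.

\begin{thm}\label{thmA}
Let $g\in\Q[t]$ be monic of degree six and not a sixth power. Let $S$ be a
finite set of places of $\Q$, and let $V_v\subset\Q_v$ be a non-empty open
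set for each $v\in S$. Then there is a rational base change $t=\chi(u)$
such that $\E^{g\circ\chi}$ has a non-torsion section and $\chi(0)\in V_v$
for all $v\in S$.
\end{thm}

The exception is necessary: for $g=t^6$ every smooth rational fibre is
isomorphic to $y^2=x^3+1$, which has rank zero.

We first construct one rational curve, and then move it. In the next
proof, cases (2) and (3) are the identities of Ulas. Case (1) is the
construction of \cite{SvL}, carried out at a point of order three.

\begin{lem}\label{curve}
There are $x,y\in\Q(u)[t]$ and $A,B\in\Q(u)$ with $A\ne0$ and $B\notin\Q$
such that
\[
y^2-x^3-g(t)=At+B.
\]
If $g\ne t^6$, then $\chi_0=-B/A$ has a pole at $u=\infty$, and putting
$t=\chi_0(u)$ in $(x,y)$ gives a non-torsion section $\sigma_0$ of
$\E^{g\circ\chi_0}$.
\end{lem}

\begin{proof}
On points of a given finite order the function $x^3/g=y^2/g-1$ takes
finitely many values. So $\sigma_0$ is non-torsion as soon as this
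function is non-constant along it.

(1) Let $(a,c,d)\ne(0,0,0)$, so that $(a,r_1,r_2)\ne(0,0,0)$. Take
$x=ut+r_2/(3u^2)$ and $y=h(t)+u^3/2$. Then
\[
A=\frac a2u^3+r_1-\frac{r_2^2}{3u^3},\qquad
B=\frac{u^6}4+\frac b2u^3+r_0-\frac{r_2^3}{27u^6}.
\]
Thus $\chi_0$ has a pole of order at least $3$ at infinity. Along
$\sigma_0$ the function $x^3/g$ is non-zero and vanishes at infinity.

(2) Let $a=c=d=0$ and $b\ne0$. Put $q=-u^3/6-b^2/(8u^3)$, and take
$x=u^2/3-t^2$ and $y=ut^2+bt/(2u)+q$. Then $A=bq/u$ and $B=q^2-u^6/27-e$.
Thus $\chi_0$ has a pole of order $4$ at infinity. Along $\sigma_0$ the
function $y^2/g$ is non-zero and vanishes at infinity.

(3) Let $g=t^6+e$. Take
\[
x=2t^2+6ut+6u^2,\qquad y=3t^3+12ut^2+24u^2t+12u^3.
\]
Then $A=-72u^5$, $B=-72u^6-e$ and $\chi_0=-u-e/(72u^5)$. If $e\ne0$, then
along $\sigma_0$ the function $x^3/g$ equals $8$ at infinity and $-3$ at
the zeros of $\chi_0$.
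\end{proof}

\begin{exam}
For the even polynomial $g=t^6+t^2+1$ of \cite[Example 3.5]{Ula} we obtain
\[
t=\frac{27u^{12}-108u^6+4}{36u^3},\qquad x=ut-\frac1{3u^2},\qquad
y=t^3+\frac{u^3}2.
\]
\end{exam}

The functions $t$, $\lambda=y-h(t)$ and $\mu=x+t^2$ define three pencils
on $\E^g$. Their members, which we regard as complete curves, are $E^t$
and
\begin{align*}
C_\lambda&:\ x^3=c_\lambda(t):=(h(t)+\lambda)^2-g(t)
=2\lambda h(t)+r(t)+\lambda^2,\\
Q_\mu&:\ y^2=3\mu t^4-3\mu^2t^2+\mu^3+g(t)-t^6.
\end{align*}
The general member of each pencil is smooth of genus one, as
\eqref{scaled} below shows. The plane cubics $E^t$ and $C_\lambda$ have
$j=0$. Let $H$ be the polar divisor of $t$ on $C_\lambda$ or $Q_\mu$. We
map the smooth curves $E^t$, $C_\lambda$, $Q_\mu$ to their Jacobians by
\[
\psi_1(P)=[P-O],\qquad \psi_2(P)=[3P-H],\qquad \psi_3(P)=[4P-2H],
\]
respectively. For $\gamma$ in the Jacobian we have
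$\psi_i(P+\gamma)=\psi_i(P)+m_i\gamma$, where $(m_1,m_2,m_3)=(1,3,4)$.
For $n\in\Z$ with $m_in+1\ne0$ put
\[
\phi_{i,n}(P)=P+n\psi_i(P).
\]
This is a dominant rational self-map of $\E^g$ over $\Q$. It has degree
$(m_in+1)^2$ on each smooth member of the $i$-th pencil.

Let $U$ be the dense Zariski open set of affine points $P\in\E^g$ for
which the three curves through $P$ are smooth of genus one,
$6\psi_1(P)\ne0$ and $6\psi_2(P)\ne0$. For $P\in U(\Q)$ both $\psi_1(P)$
and $\psi_2(P)$ have infinite order.

Let $\mathcal R$ be the set of points of $U(\Q)$ of the form $\sigma(0)$,
where $\sigma:\PP^1\dashrightarrow\E^g$ is a non-constant rational map
over $\Q$. For such a map $\chi=t\circ\sigma$ is non-constant, since a
smooth fibre contains no rational curve. The section of
$\E^{g\circ\chi}$ given by $\sigma$ is non-torsion, since $\sigma(0)$ has
infinite order. As $\phi_{i,n}$ is regular and quasi-finite on
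$U\cap\phi_{i,n}^{-1}(U)$, we have
\begin{equation}\label{stable}
P\in\mathcal R,\quad \phi_{i,n}(P)\in U\quad\Longrightarrow\quad
\phi_{i,n}(P)\in\mathcal R.
\end{equation}

The key observation is that the second and third pencils act on the zero
section by dilations with a common centre.

\begin{lem}\label{dilate}
Let $p$ be any prime, $\tau\in\Q_p$, $i\in\{2,3\}$ and $n\in\Z$. If
$P\in U(\Q_p)$ tends to $(O,\tau)$, then $\phi_{i,n}(P)$ tends to
$(O,(m_in+1)\tau)$.
\end{lem}

\begin{proof}
We have $t\to\tau$, $|x|_p\to\infty$ and $x^3/y^2\to1$. Hence
$\lambda(x/y)^3$ and $\mu(x/y)^2$ tend to $1$. So there is $W\in\Q_p$ with
$Wy/x\to1$ such that $\lambda=W^{-3}$ if $i=2$, and $\mu=W^{-2}$ if $i=3$.
Put $T=Wt$, $\xi=W^2x$ and $\eta=W^3y$. Then $W,T\to0$ and
$\xi,\eta\to1$. The curves $C_\lambda$ and $Q_\mu$ become
\begin{equation}\label{scaled}
\xi^3=1+2T^3+W^2F_2(W,T),\qquad \eta^2=1-3T^2+3T^4+W^2F_3(W,T),
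\end{equation}
where $F_2,F_3\in\Q[W,T]$ have degree at most $3$ and $4$ in $T$,
respectively.

Both families are smooth at $W=0$. Let $o$ be the point $(0,1)$ of the
fibre $W=0$. On this fibre the function $\xi-1$ has divisor $3o-H$ in the
first case, and $\eta-1+\frac32T^2$ has divisor $4o-2H$ in the second.
Thus $\psi_i(o)=0$. With $o$ as origin, $\phi_{i,n}$ is therefore
multiplication by $N=m_in+1$ on this fibre.

Near $W=0$ the map $\phi_{i,n}$ is a morphism of the total space, and its
formation commutes with base change. Modulo $W^2$ the family and the
divisor $H$ are constant. Hence, in the local ring of the total space at
$o$, which has parameters $T$ and $W$, we have
\[
T\circ\phi_{i,n}\equiv NT\pmod{(T^2,W^2)}.
\]
Dividing by $W$ gives $t(\phi_{i,n}(P))=Nt(P)+O(|W|_p)$. Also the
coordinate $\xi$, respectively $\eta$, of $\phi_{i,n}(P)$ tends to $1$. So
its coordinate $x$, respectively $y$, tends to infinity.
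\end{proof}

The real place can always be adjusted at the end.

\begin{lem}\label{real}
Let $S_0$ be a finite set of primes, let
$V\subset\prod_{p\in S_0}\E^g(\Q_p)$ be an open set containing a point
$P\in U(\Q)$, and let $\Omega\subset\E^g(\R)$ be open and non-empty. Then
some point of $U(\Q)$ lies in both $V$ and $\Omega$. If $P\in\mathcal R$,
this point can be chosen in $\mathcal R$.
\end{lem}

\begin{proof}
The $p$-adic points of an elliptic curve form a profinite group. Hence
$\phi_{2,n}(P)\in V$ for all $n$ in some non-zero ideal of $\Z$. These
points are dense in the circle $C_{\lambda(P)}(\R)$, because $\psi_2(P)$
has infinite order, and all but finitely many of them lie in $U$. The
function $t$ takes every real value on this circle. So we can choose one
of these points, $P'\in U(\Q)$, such that $E^{t(P')}(\R)$ meets $\Omega$.
The same argument for the points $\phi_{1,n}(P')$ gives the required
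point. The last assertion follows from \eqref{stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $S_0$ consist of $2$, $3$ and the primes in $S$. Let $\mathcal T$ be
the set of $(\tau_p)\in\prod_{p\in S_0}\Q_p$ such that $\mathcal R\cap V$
is Zariski dense for every neighbourhood $V$ of $((O,\tau_p))_p$ in
$\prod_{p\in S_0}\E^g(\Q_p)$. This set is closed.

By Lemma \ref{dilate}, \eqref{stable} and the dominance of $\phi_{i,n}$,
the set $\mathcal T$ is stable under multiplication by all integers
$N\equiv1\pmod3$ and all integers $N'\equiv1\pmod4$. The products $NN'$
are dense in $\prod_{p\in S_0}\Z_p$: one uses $N'$ to approximate the
component at $3$, and $N$ to approximate the others. Hence $\mathcal T$ is
stable under multiplication by $\prod_{p\in S_0}\Z_p$.

Take $\chi_0$ and $\sigma_0$ from Lemma \ref{curve}. Let $u_0\in\Q$ be
such that $\tau=\chi_0(u_0)$ is finite and $g(\tau)\ne0$. We claim that
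$\tau$, embedded diagonally, lies in $\mathcal T$. Let $V$ be an open
neighbourhood of $(O,\tau)$. For infinitely many $u\in\Q$ we have
$(O,\chi_0(u))\in V$, the point $\sigma_0(u)$ has infinite order, and its
fibre meets $U$. For each such $u$, infinitely many multiples
$n\sigma_0(u)$ lie in $V$ and in $U$. They belong to $\mathcal R$, since
they lie on the curves $n\sigma_0$. This proves the claim.

As $\chi_0$ has a pole at infinity, we can make $|\tau|_p$ arbitrarily
large for all $p\in S_0$ at once. Therefore
$\mathcal T=\prod_{p\in S_0}\Q_p$. In particular some $P\in\mathcal R$
satisfies $t(P)\in V_p$ for all primes $p\in S$. By Lemma \ref{real} we
can satisfy the real condition as well. A map $\sigma$ with $\sigma(0)=P$,
as in the definition of $\mathcal R$, gives the required base change.
\end{proof}

The point $P$ has infinite order, so we have also proved the following.

\begin{cor}
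If $g\in\Q[t]$ is monic of degree six and not a sixth power, then the set
of $t\in\Q$ for which $E^t$ has positive rank is dense in
$\R\times\prod_p\Q_p$ with the product topology.
\end{cor}

\section{Real and $p$-adic points on $\E^g:y^2=x^3+g(t)$}

We write $\E^g(\Z_p)$ for the set of points of $\E^g(\Q_p)$ with
$t\in\Z_p$. No condition is imposed on $x$ and $y$.

\begin{thm}\label{thmB}
Let $g\in\Q[t]$ be monic and squarefree of degree six, and let $k\ge1$.
There is $\delta>0$ such that the following holds for all but
$O(X^{k-\delta})$ of the sets $\Sigma$ of $k$ primes not exceeding $X$.
\begin{enumerate}
\item The closure of $\E^g(\Q)$ in
$\E^g(\R)\times\prod_{p\in\Sigma}\E^g(\Q_p)$ contains
$\E^g(\R)\times\prod_{p\in\Sigma}\E^g(\Z_p)$.
\item If $g(t_1)$ is a non-zero square for some $t_1\in\Q$, then
$\E^g(\Q)$ is dense in $\E^g(\R)\times\prod_{p\in\Sigma}\E^g(\Q_p)$.
\end{enumerate}
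\end{thm}

We shall start on a rational curve and reach a given $p$-adic point by at
most four moves along the curves $E^t$ and $C_\lambda$. The moves are
chosen to have no effect at the other primes of $\Sigma$.

Fix a rational curve $\sigma(u)=(x_\sigma(u),y_\sigma(u),\chi(u))$ over
$\Q$ which meets $U$. Fix also an integer $M\ge7$, sufficiently large in
terms of the degrees of $x_\sigma$, $y_\sigma$ and $\chi$. Implied
constants depend only on $g$, $\sigma$, $M$, $k$ and $\varepsilon$.

For a prime $p\ge5$ let $\mathcal N_p$ be the set of orders of the groups
$J(\F_p)$, where $J$ runs over the elliptic curves over $\F_p$ with $j=0$.
Put $L_p=p\cdot\operatorname{lcm}\mathcal N_p$. Given $\Sigma$, call a
prime $\ell$ \emph{simple} if $\ell>M$ and $\ell$ divides
$\prod_{p\in\Sigma}L_p$ exactly once. Call $\Sigma$ \emph{admissible} if
every $p\in\Sigma$ is simple and, for every $n\in\mathcal N_p$, the
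product of the simple primes dividing $n$ is at least $np^{-1/10}$.

\begin{lem}\label{count}
There is $\delta>0$ such that all but $O(X^{k-\delta})$ of the sets of $k$
primes not exceeding $X$ are admissible and consist of primes greater than
$X^{1/2}$.
\end{lem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The set $\mathcal N_p$ has
at most six elements. Each is either $p+1$ or the norm of $\pi-1$ for some
$\pi\in\Z[\omega]$ of norm $p$. Hence a given $n\le4X$ lies in
$\mathcal N_p\cup\{p\}$ for only $O(X^\varepsilon)$ primes $p$. Put
$Y=X^{1/(200k)}$. We discard $\Sigma$ if one of the following holds for
some $p\in\Sigma$:
\begin{itemize}
\item[(a)] $p\le X^{1/2}$ or $p\in\mathcal N_p$;
\item[(b)] an element of $\mathcal N_p$ is divisible by a square greater
than $Y^2$;
\item[(c)] for some other $q\in\Sigma$ there are
$n\in\mathcal N_p\cup\{p\}$ and $n'\in\mathcal N_q\cup\{q\}$ with
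$\gcd(n,n')>Y$.
\end{itemize}
If $p\in\mathcal N_p$, then $4p=1+3s^2$ with $s\in\Z$. So (a) concerns
$O(X^{1/2})$ primes. Condition (b) concerns $O(X/Y)$ integers, and (c)
concerns $O(X^2/Y)$ pairs of integers. In total we discard
$O(X^{k+\varepsilon}/Y)$ sets.

Let $\Sigma$ be one of the remaining sets, with $X$ large. Every
$p\in\Sigma$ is simple, because (a) and (c) fail and the elements of
$\mathcal N_p$ are less than $2p$. Let $n\in\mathcal N_p$. The quotient of
$n$ by its radical is at most $Y^2$. A non-simple prime factor of $n$ is
at most $M$, or has its square dividing an element of $\mathcal N_p$, or
divides $L_q$ for another $q\in\Sigma$. So the product of these primes is
at most $M!\,Y^6Y^{7(k-1)}$. Finally,
$M!\,Y^{7k+1}\le X^{1/20}\le p^{1/10}$.
\end{proof}

From now on $\Sigma$ is admissible and its elements are sufficiently
large. For a profinite abelian group $G$, let $G^\sharp$ be the product of
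its Sylow subgroups at the simple primes. Let $\gamma^\sharp$ be the
projection of $\gamma\in G$ to $G^\sharp$.

Let $p\in\Sigma$, and let $J/\Q_p$ be an elliptic curve with $j=0$. Its
reduction is good or additive, so the order of $J(\Q_p)$ involves only
primes dividing $6L_p$. If the reduction is good, then
$p\nmid|J(\F_p)|$, and
\begin{equation}\label{sharp}
J(\Q_p)\cong J(\F_p)\times\Z_p,\qquad
J(\Q_p)^\sharp\cong J(\F_p)^\sharp\times\Z_p.
\end{equation}
The group $J(\F_p)^\sharp$ has squarefree order, so it is cyclic. Its
index in $J(\F_p)$ is at most $p^{1/10}$.

For $P,P'\in U(\Q_p)$ we write $P\rightsquigarrow P'$ if, for $i=1$ or
$i=2$, the two points lie on the same member of the $i$-th pencil and
$P'-P$ lies in the closed subgroup generated by $\psi_i(P)^\sharp$. A
point is \emph{reachable} if a finite chain of such moves leads to it from
a point $\sigma(u)\in U(\Q_p)$ with $u\in\Q_p$.

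\begin{lem}\label{moves}
If $P_p\in U(\Q_p)$ is reachable for each $p\in\Sigma$, then $(P_p)$ lies
in the closure of $U(\Q)$ in $\prod_{p\in\Sigma}U(\Q_p)$.
\end{lem}

\begin{proof}
The tuples $(\sigma(u_p))$ lie in the closure, by weak approximation on
the line. Suppose that $(P_q)_{q\in\Sigma}$ lies in the closure and that
$P_p\rightsquigarrow P'$ along the $i$-th pencil. It suffices to show that
we may replace $P_p$ by $P'$.

Write $P'-P_p=\nu\psi_i(P_p)$, where $\nu\in\widehat{\Z}$ has non-zero
components only at simple primes dividing $L_p$. These primes do not
divide $6L_q$ for $q\ne p$, so $\nu\psi_i(P_q)=0$. Let positive integers
$n$ tend to $\nu$ in $\widehat{\Z}$. Then $\phi_{i,n}(P_p)\to P'$, and
$\phi_{i,n}(P_q)\to P_q$ for $q\ne p$. For $n$ close to $\nu$ all these
points are in $U$, and the tuple $(\phi_{i,n}(P_q))$ lies in the closure
by continuity of $\phi_{i,n}$. Hence so does its limit.
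\end{proof}

We now fix $p\in\Sigma$ and work over $\F_p$. Let $D$ be the smooth
projective curve given by $w^6=g(\chi(u))$. The curves $z^2=g(t)$ and
$z^3=g(t)$ have positive genus. By L\"uroth's theorem $g(\chi(u))$ is
neither a square nor a cube in $\overline{\F}_p(u)$, so $D$ is
geometrically irreducible. The map $t=\chi(u):D\to\PP^1$ has bounded
degree, hence is separable, and it has $O(1)$ branch points.

Call $\lambda\in\F_p$ \emph{regular} if $c_\lambda$ has three distinct
roots, none of which is a branch point of $D\to\PP^1$. The discriminant of
$c_\lambda$ has degree six in $\lambda$, and $c_\lambda(t)$ is a monic
quadratic in $\lambda$ for each $t$. So all but $O(1)$ values are regular.

Let $\lambda$ be regular and put $C=C_\lambda$. Let $C'\to C$ be a
connected \'etale cover over $\overline{\F}_p$. The Galois closures of
$C'$ and $D$ over the $t$-line have disjoint branch loci, and $\PP^1$ is
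simply connected. Therefore
\begin{equation}\label{disjoint}
\overline{\F}_p(C')\text{ and }\overline{\F}_p(D)
\text{ are linearly disjoint over }\overline{\F}_p(t).
\end{equation}
In particular the smooth projective curve
\[
\Gamma:\quad w^6=g(\chi(u)),\quad x^3=c_\lambda(\chi(u))
\]
is geometrically irreducible. It has a separable projection
$\beta:\Gamma\to C$, and two maps to the curve $E:y^2=x^3+1$, namely
\[
\alpha_1=\Big(\frac{x_\sigma(u)}{w^2},\frac{y_\sigma(u)}{w^3}\Big),\qquad
\alpha_2=\Big(\frac{x}{w^2},\frac{h(\chi(u))+\lambda}{w^3}\Big).
\]
The genus of $\Gamma$ and the degrees of $\alpha_1,\alpha_2$ are bounded
in terms of the degrees of $x_\sigma,y_\sigma,\chi$. Our requirement on
$M$ is that it bounds $\deg\alpha_1$ and $\deg\alpha_2$. Put $G=E(\F_p)$
and $K=(\Jac C)(\F_p)$.

\begin{lem}\label{weil}
Let $\lambda$ be regular and let $\bar R\in C(\F_p)$. At least $p^{2/3}$
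points $z\in\Gamma(\F_p)$ satisfy
\[
\langle\alpha_1(z)\rangle=G^\sharp,\quad \alpha_2(z)\in G^\sharp,\quad
\beta(z)-\bar R\in K^\sharp,\quad
\langle\psi_2(\beta(z))^\sharp\rangle=K^\sharp.
\]
\end{lem}

\begin{proof}
Let $\Pi=(\Jac\Gamma)(\F_p)$. Extend $\alpha=(\alpha_1,\alpha_2)$
additively to divisors, and put $G_0=\alpha(\Pi)\subset G\times G$. We
first determine the image of $(\alpha,\beta_*):\Pi\to G_0\times K$.

\emph{Step 1: $\beta_*(\Pi)=K$.} Let $I$ be the identity component of the
reduced kernel of $\beta_*:\Jac\Gamma\to\Jac C$. Over $\overline{\F}_p$,
after a choice of origins, $\beta$ factors through the isogeny
$(\Jac\Gamma)/I\to C$. This isogeny is separable because $\beta$ is, so it
is \'etale. By \eqref{disjoint} it has degree one. Thus the kernel of
$\beta_*$ is $I$, and Lang's theorem gives surjectivity on $\F_p$-points.

\emph{Step 2: the image is $G_0\times K$.} Let $\zeta$ be a primitive
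sixth root of unity, and let $\rho$ be the automorphism $w\mapsto\zeta w$
of $\Gamma$. Then $\beta\circ\rho=\beta$ and
$\alpha_i\circ\rho=\theta\circ\alpha_i$, where $\theta$ is an automorphism
of $E$ of order six. We have $\theta+\theta^{-1}=1$, and $\theta$ fixes
only $O$. In particular the $\alpha_i$ are non-constant.

For an $\F_p$-rational divisor $Z$ of any degree put
$Z'=2Z-\rho Z-\rho^{-1}Z$. This divisor has degree zero. It is
$\F_p$-rational, because Frobenius preserves the set $\{\rho,\rho^{-1}\}$.
It satisfies $\alpha(Z')=\alpha(Z)$ and $\beta_*Z'=0$. With Step 1, this
shows that the image of $\Pi$ is $G_0\times K$. It also shows that the
rational divisor classes of degree one map onto
$\Lambda=G_0\times C(\F_p)$.

\emph{Step 3: $G^\sharp\times G^\sharp\subset G_0$.} Let $\gamma\in G$.
The divisor $\alpha_1^*((\gamma)-(O))$ is a combination of fibres of
$\Gamma\to D$. Each such fibre is sent by $\alpha_2$ to the intersection
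of $E$ with a horizontal line, whose sum is zero. Hence
$((\deg\alpha_1)\gamma,0)\in G_0$. The divisor $\alpha_2^*((\gamma)-(O))$
gives an element of $G_0$ with second coordinate $(\deg\alpha_2)\gamma$.
Simple primes do not divide these degrees, and $G_0$ is stable under the
projection $\sharp$. The inclusion follows.

\emph{Step 4: counting.} Fix a rational divisor $z_0$ of degree one. For
every non-trivial character $\vartheta$ of $\Pi$, Weil's theorem
(see \cite[Chapter 9]{Ros}) gives
\[
\Big|\sum_{z\in\Gamma(\F_p)}\vartheta(z-z_0)\Big|
\le(2\operatorname{genus}(\Gamma)-2)\sqrt p.
\]
Hence any coset $\Lambda'\subset\Lambda$ of a subgroup of $G_0\times K$
contains $(\alpha(z),\beta(z))$ for $p|\Lambda'|/|\Lambda|+O(\sqrt p)$
points $z\in\Gamma(\F_p)$.

By Step 3, the four conditions of the lemma define a subset $\Delta$ of
$\Lambda$. The map
$\gamma\mapsto\psi_2(\bar R+\gamma)^\sharp=\psi_2(\bar R)^\sharp+3\gamma$
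is a bijection of $K^\sharp$. So, with Euler's function $\varphi$,
\[
|\Delta|=\varphi(|G^\sharp|)\,|G^\sharp|\,\varphi(|K^\sharp|)
\gg p^{27/10-\varepsilon},
\]
whereas $|\Lambda|\ll p^3$. By M\"obius inversion over the subgroups of
$G^\sharp$ and $K^\sharp$, the indicator function of $\Delta$ is a signed
sum of $O(p^\varepsilon)$ indicator functions of cosets. The number of
points sought is therefore $p|\Delta|/|\Lambda|+O(p^{1/2+\varepsilon})$,
which is $\gg p^{7/10-\varepsilon}$.
\end{proof}

We return to $\Q_p$.

\begin{lem}\label{regular}
If $R\in U(\Q_p)$ has coordinates $x,y,t\in\Z_p$ and $\lambda(R)$ has
regular reduction, then $R$ is reachable.
\end{lem}

\begin{proof}
Put $\lambda=\lambda(R)$, and take $z=(\bar u,\bar w,\bar x)$ from Lemma
\ref{weil} for the reduction of $R$. After discarding $O(1)$ choices, we
may assume that $\bar u$ is finite, that the denominators of
$x_\sigma,y_\sigma,\chi$ do not vanish at $\bar u$, that
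$\bar w\bar x\chi'(\bar u)\ne0$, and that $\alpha_1$ is unramified at $z$.

For each $u\in\Z_p$ above $\bar u$, Hensel's lemma gives unique lifts
$w,x$ satisfying the equations of $\Gamma$. Put
\[
P(u)=(x,\ h(\chi(u))+\lambda,\ \chi(u)).
\]
This point lies on both $C_\lambda$ and $E^{\chi(u)}$. Scaling by $w$
identifies $E^{\chi(u)}$ with $E$, and takes $\sigma(u)$ and $P(u)$ to
lifts $\alpha_1(u)$ and $\alpha_2(u)$ of $\alpha_1(z)$ and $\alpha_2(z)$.

The maps $u\mapsto\alpha_1(u)$ and $u\mapsto\psi_2(P(u))$ are unramified
modulo $p$, so they are measure-preserving bijections between residue
discs. For each of them, the $\Z_p$-component in \eqref{sharp} is a unit
outside a set of $u$ of relative measure $1/p$. Moreover $\sigma(u)$ and
$P(u)$ lie in $U$ for all but finitely many $u$, since $\sigma$ and
$C_\lambda$ meet $U$. Choose $u$ satisfying all these conditions.

Then $\alpha_1(u)$ topologically generates $E(\Q_p)^\sharp$, which
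contains $\alpha_2(u)$. Also $\psi_2(P(u))^\sharp$ topologically generates
$(\Jac C_\lambda)(\Q_p)^\sharp$, which contains $R-P(u)$. Thus
$\sigma(u)\rightsquigarrow P(u)\rightsquigarrow R$.
\end{proof}

\begin{lem}\label{back}
Let $R\in U(\Q_p)$, let $i\in\{1,2\}$, and let $C$ be the plane cubic of
the $i$-th pencil through $R$. Suppose that its parameter lies in $\Z_p$,
and that its reduction is geometrically integral and is smooth at the
reduction of $R$. Then the points $R'\in C$ with $R'\rightsquigarrow R$
have at least $p^{1/2}$ different reductions.
\end{lem}

\begin{proof}
Let $J=\Jac C$. We look for $R'=R+\gamma$ with $\gamma$ in a procyclic
subgroup $\Theta\subset J(\Q_p)^\sharp$ which contains $\psi_i(R)^\sharp$.
If $R'\in U$ and $\psi_i(R)^\sharp+m_i\gamma$ topologically generates
$\Theta$, then $R'\rightsquigarrow R$. The first condition removes only
finitely many $\gamma$. If $C$ has smooth reduction, take
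$\Theta=J(\Q_p)^\sharp$. This gives
$\varphi(|J(\F_p)^\sharp|)\ge p^{1/2}$ reductions.

Otherwise $C$, with origin $R$, is isomorphic over $\Z_p$ to a Weierstrass
model $y^2=x^3+\kappa$ with $0\ne\kappa\in p\Z_p$. Let $\Theta$ be its
group of points with smooth reduction. The kernel of reduction is
isomorphic to $\Z_p$ and has index $p$ in $\Theta$. Over
$\Q_p(\kappa^{1/6})$, scaling embeds $\Theta$ in the formal group of $E$.
This formal group has no torsion, since the ramification index is at most
$6<p-1$ (see \cite[IV.6.1]{Sil}). Hence $\Theta\cong\Z_p$, and every
element with non-zero reduction is a topological generator.

Now $\psi_i(R)=R-R^*$, where $R^*=O$ if $i=1$, and $R^*$ is the third
point of $C$ on the tangent at $R$ if $i=2$. The tangent at a smooth point
of an integral cubic misses the singular point. So $R^*$ has smooth
reduction, and $\psi_i(R)\in\Theta$. We obtain $p-1$ reductions.
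\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Sigma$ be one of the sets given by Lemma \ref{count}, with $X$
large.

\emph{Part (1).} We show that every $R\in U(\Q_p)$ with $t(R)\in\Z_p$ is
reachable.

Suppose first that $R$ has smooth reduction on $E^{t(R)}$. Only $O(1)$
points of the reduced fibre lie at infinity or have a non-regular value of
$\lambda$. By Lemma \ref{back} with $i=1$, there is $R'\rightsquigarrow R$
to which Lemma \ref{regular} applies. So $R$ is reachable.

Otherwise $R$ reduces to $(0,0,\bar t)$ with $g(\bar t)=0$. Then
$\lambda=\lambda(R)\in\Z_p$, and $h+\lambda$ vanishes at $\bar t$ modulo
$p$. Since $g$ is squarefree modulo $p$, the reduction of
$c_\lambda=(h+\lambda)^2-g$ has a simple root at $\bar t$. So the
reduction of $C_\lambda$ is geometrically integral, and it is smooth at
the reduction of $R$. Only $O(1)$ of its points lie at infinity or satisfy
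$g(t)=0$. By Lemma \ref{back} with $i=2$, there is $R'\rightsquigarrow R$
which falls under the first case. So $R$ is reachable.

Since $\E^g$ is smooth, $U(\Q_p)\cap\E^g(\Z_p)$ is dense in $\E^g(\Z_p)$.
Lemmas \ref{moves} and \ref{real} now give (1).

\emph{Part (2).} Put $s=1/(t-t_1)$ and $g^*(s)=s^6g(t_1+1/s)$. The map
$(x,y,t)\mapsto(s^2x,s^3y,s)$ is birational from $\E^g$ to $\E^{g^*}$ and
respects the fibres. The sextic $g^*$ is squarefree and its leading
coefficient $g(t_1)$ is a square. So $g^*=(h^*)^2-r^*$ over $\Q$, with
$\deg h^*=3$ and $\deg r^*\le2$. This gives one more pencil of plane
cubics.

Shrink $U$ so that on it $t\ne t_1$ and the members of the new pencil are
smooth. Choose $\sigma$ meeting the smaller set; some multiple of
$\sigma_0$ does. Allow moves along the new pencil too, which does not
affect the proof of Lemma \ref{moves}. The proof of reachability used only
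$\sigma$, the squarefreeness of $g$, and the presentation $g=h^2-r$ with
$\deg h=3$ and $\deg r\le2$. It therefore applies to $g^*$, and all points
of $U(\Q_p)$ with $s\in\Z_p$ are reachable as well. For large $p$ every
point has $t\in\Z_p$ or $s\in\Z_p$. We conclude as in (1).
\end{proof}

Taking $k=1$ and using Hensel's lemma, we obtain the following.

\begin{cor}
Let $g\in\Q[t]$ be monic and squarefree of degree six. For all but
$O(X^{1-\delta})$ primes $p\le X$, every solution of
$y^2\equiv x^3+g(t)\pmod p$ is the reduction of a rational solution.
\end{cor}

Recall that a variety has the Hilbert property if its set of rational
points is not thin \cite[Chapter 3]{Ser}. A different approach to this
property on surfaces with two elliptic fibrations is due to Demeio
\cite{Dem}.

\begin{cor}
If $g\in\Q[t]$ is monic and squarefree of degree six, then $\E^g$ has the
Hilbert property over $\Q$.
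\end{cor}

\begin{proof}
Otherwise there are a dense open set $U'\subset U$ and finite \'etale
covers $f_i:Y_i\to U'$, for $1\le i\le k$, with $\deg f_i\ge2$ and $Y_i$
geometrically irreducible, such that $U'(\Q)=\bigcup_if_i(Y_i(\Q))$. By
\cite[Theorem 3.6.2]{Ser} and the Lang--Weil estimate, for each $i$ there
is a set $\mathcal P_i$ of primes of positive density such that
$f_i(Y_i(\F_p))\ne U'(\F_p)$ for all $p\in\mathcal P_i$.

There are $\gg(X/\log X)^k$ choices of distinct large primes
$p_i\in\mathcal P_i$ up to $X$, so Theorem \ref{thmB} applies to one of
them. It gives a rational point whose reduction modulo $p_i$ lies in
$U'(\F_{p_i})\setminus f_i(Y_i(\F_{p_i}))$ for every $i$. This point lies
in none of the sets $f_i(Y_i(\Q))$, a contradiction.
\end{proof}

\section{The equation $x^2-y^3-g(z)=t$ and some questions}

In \cite[Theorem 4.1]{Ula} this equation is solved in polynomials under
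the assumption that an auxiliary quartic curve has infinitely many
rational points. The assumption is not needed.

\begin{cor}
For every monic $g\in\Q[z]$ of degree six, the equation $x^2-y^3-g(z)=t$
has infinitely many solutions in $\Q[t]$.
\end{cor}

\begin{proof}
Write the identity of Lemma \ref{curve} in the variable $z$, with the
names of $x$ and $y$ exchanged. Specialize $u$ to a non-zero rational
number with $A(u)\ne0$, and put $z=(t-B(u))/A(u)$. Since $B$ is
non-constant, we obtain infinitely many solutions.
\end{proof}

Theorem \ref{thmB} falls short of weak weak approximation in two ways. It
omits a sparse but infinite collection of sets $\Sigma$, and part (1) says
nothing about points with $|t|_p>1$.

\begin{ques}
Let $g\in\Q[t]$ be monic and squarefree of degree six. Is there a finite
set $S$ of primes such that $\E^g(\Q)$ is dense in
$\prod_{p\notin S}\E^g(\Q_p)$?
\end{ques}

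Our auxiliary pencils come from rational torsion points on a fibre, which
we have no way of producing for an arbitrary sextic. So the following
also remains open.

\begin{ques}
Does $\E^g$ acquire a non-torsion section after a rational base change for
every squarefree $g\in\Q[t]$ of degree six?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BGS} J. Bourgain, A. Gamburd, P. Sarnak, \emph{Markoff triples
and strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016),
131--135.

\bibitem{Bul} J. Bulthuis, \emph{Rational points on del Pezzo surfaces of
degree one}, Master's thesis, Leiden University, 2018.

\bibitem{Dem} J. L. Demeio, \emph{Elliptic fibrations and the Hilbert
property}, Int. Math. Res. Not. IMRN (2021).

\bibitem{DSW} J. Demeio, S. Streeter, R. Winter, \emph{Hilbert property
for low-genus families and degree-one del Pezzo surfaces},
arXiv:2510.13967.

\bibitem{DJ} J. Desjardins, V. Jovanovic, \emph{Construction and
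applications of trisections of low genus on del Pezzo surfaces of degree
one}, arXiv:2504.08050.

\bibitem{DW} J. Desjardins, R. Winter, \emph{Density of rational points on
a family of del Pezzo surfaces of degree one}, Adv. Math. 405 (2022).

\bibitem{Jab} E. Jabara, \emph{Rational points on some elliptic surfaces},
Acta Arith. 153 (2012), 93--108.

\bibitem{vL} R. van Luijk, \emph{Density of rational points on elliptic
surfaces}, Acta Arith. 156 (2012), 189--199.

\bibitem{Maz} B. Mazur, \emph{The topology of rational points},
Experiment. Math. 1 (1992), 35--45.

\bibitem{Ros} M. Rosen, \emph{Number Theory in Function Fields}, Springer,
2002.

\bibitem{SvL} C. Salgado, R. van Luijk, \emph{Density of rational points
on del Pezzo surfaces of degree one}, Adv. Math. 261 (2014), 154--199.

\bibitem{Ser} J.-P. Serre, \emph{Topics in Galois Theory}, 2nd ed.,
A K Peters, 2008.

\bibitem{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves},
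2nd ed., Springer, 2009.

\bibitem{SD} P. Swinnerton-Dyer, \emph{Density of rational points on
certain surfaces}, Algebra Number Theory 7 (2013), 835--851.

\bibitem{Ula} M. Ulas, \emph{Rational points on certain elliptic
surfaces}, Acta Arith. 129 (2007), 167--185.

\bibitem{VA} A. V\'arilly-Alvarado, \emph{Density of rational points on
isotrivial rational elliptic surfaces}, Algebra Number Theory 5 (2011),
659--690.

\end{thebibliography}
\end{document}
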